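# SHARP SMOOTHNESS THRESHOLDS FOR WIDE CORRELATORS IN NON-GAUSSIAN ORTHOGONAL, UNITARY AND SYMPLECTIC ENSEMBLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many derivatives of the potential the $1/N$-expansion of wide connected correlators requires, in one-cut ensembles with any Dyson index $\beta>0$. For a potential of class $C^s$ with $s>l+3$, the $l$-level correlator has an expansion with remainder $O(N^{-1-2(s-l)/3+\varepsilon})$. The exponent is optimal. For every $n\ge3$, the expansion reaches order $N^{-n}$ for all regular $C^s$ potentials if and only if $s>l+\frac32(n-1)$.

## 1 Introduction

The wide two-level correlator of a one-cut matrix model depends on the potential only through the edges of the spectrum. This was found by Ambjørn, Jurkiewicz and Makeenko [1], and developed by Brézin and Zee [2] and Beenakker [3]. Ambjørn, Chekhov, Kristjansen and Makeenko [4] computed higher orders for unitary ensembles. Itoi [5] gave an all-order algorithm for orthogonal and symplectic ensembles with polynomial potential, and Chekhov and Eynard [6] a recursion for every $\beta$.

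After work of Johansson [7] and of Albeverio, Pastur and Shcherbina [8], Borot and Guionnet [9] proved that these series are asymptotic for analytic potentials. The closest result to ours is due to Bekerman, Leblé and Serfaty [10]. They replaced analyticity by a large, unoptimized number of derivatives; see also Guionnet's lectures [11]. For Gaussian matrices, expansions with smooth test functions appear in [12–14]. To our knowledge, the smoothness of the potential needed for a given order of the $l$-level correlator has not been determined.

Here we determine it from the third order on. Consider the eigenvalue distribution

$$P(\lambda)=Z^{-1}\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp\Big(-\frac{\beta N}{2}\sum_{i=1}^N V(\lambda_i)\Big),\qquad\beta>0 .$$

The potential of [5] is $\beta V/2$. Put $L=\sum_i\delta_{\lambda_i}$ and

$$G(f_1,\dots,f_l)=N^{l-2}\langle L(f_1)\cdots L(f_l)\rangle_c .$$

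For $f_j=r_{z_j}$, where $r_z(x)=1/(z-x)$, this is the wide correlator $G(z_1,\dots,z_l)$.

For $s=k+\alpha$ with $0<\alpha\le1$, the class $C^s$ consists of functions whose $k$-th derivative is locally $\alpha$-Hölder. We call $V$ *regular* if the following hold.

- $V''$ is bounded below, and $\liminf_{|x|\to\infty}V(x)/\log|x|>2$.
- The equilibrium measure $\mu$ is supported on one interval $[a,b]$. Its density is $M(x)\sqrt{(x-a)(b-x)}/2\pi$, with $M$ continuous and positive on $[a,b]$.
- $V(x)-2\int\log|x-y|\,d\mu(y)$ is strictly larger off $[a,b]$ than on it.

Throughout, $l\ge1$ and

$$\gamma=1+\tfrac23(s-l).$$

**Theorem 1.** *Let $s>l+3$ and let $V\in C^s$ be regular. Let $f_1,\dots,f_l$ be bounded, measurable, and $C^s$ near $[a,b]$. There are $N$-independent coefficients $G_n$ such that, for every $\varepsilon>0$,*

$$G(f_1,\dots,f_l)=\sum_{0\le n<\gamma}N^{-n}G_n(f_1,\dots,f_l)+O(N^{-\gamma+\varepsilon}).$$

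**Theorem 2.** *Let $s>l+\frac32$ and $z_1,\dots,z_l\notin\mathbb R$. There is a regular $V\in C^s$ for which $G(z_1,\dots,z_l)$ is not of the form $\sum_{0\le n\le\gamma}c_nN^{-n}+o(N^{-\gamma})$.*

**Corollary.** *Let $n\ge3$ and $z_1,\dots,z_l\notin\mathbb R$. The correlator $G(z_1,\dots,z_l)$ has an expansion through order $N^{-n}$, with remainder $o(N^{-n})$, for every regular $V\in C^s$ if and only if*

$$s>l+\tfrac32(n-1).$$

Indeed, this inequality says $\gamma>n$, and it implies $s>l+3$. If it fails, apply Theorem 2 at the value of $s$ for which $\gamma=n$.

The threshold is foreshadowed by the count in [4], where genus $g$ involves $3g-2+l$ moments of the potential at each edge. Our probabilistic inputs are the rigidity theorem of Bourgade, Erdős and Yau [15] and the Gaussian edge limit of Ramírez, Rider and Virág [16]. The differentiation rule of Section 3 is an infinitesimal form of the transport method of [17, 18, 10]. We also use Dyn'kin's extension [19]. The new ingredients are norms that count derivatives separately in the bulk and at the edges, their combination with transport to obtain the exact dependence on $l$, and the counterexample.

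## 2 The loop equation

Let $V\in C^s$ be regular, with $s>4$. Write

$$x_0=\tfrac{a+b}2,\qquad \rho=\tfrac{b-a}2,\qquad q(x)=(x-a)(b-x),\qquad R(z)=\sqrt{(z-a)(z-b)}\sim z .$$

Let $d\sigma=dx/(\pi\sqrt q)$ be the arcsine law on $[a,b]$, and define

$$Df(x,y)=\frac{f(x)-f(y)}{x-y},\qquad Hf(x)=\int Df(x,y)\,d\sigma(y),\qquad Kf(x)=\int Df(x,y)q(y)\,d\sigma(y).$$

For resolvents we have

$$Dr_z=r_z\otimes r_z,\qquad \sigma(r_z)=\frac1{R(z)},\qquad\sigma(qr_z)=z-x_0-R(z),\qquad Hr_z=\frac{r_z}{R(z)}.\tag{1}$$

These give

$$KHf=(x-x_0)Hf-f+\sigma(f),\qquad \sigma(qHf)=\sigma\big((x-x_0)f\big)\tag{2}$$

for $f=r_z$, and hence, by density, for all $f\in C^2$.

The standard one-cut solution is

$$\sigma(V')=0,\qquad\sigma(xV')=2,\qquad M=HV',\qquad d\mu=\tfrac12qM\,d\sigma .\tag{3}$$

Conversely, (2) and (3) alone imply that $\mu$ has mass one and that $KM=(x-x_0)M-V'$. The latter says $2\,\mathrm{p.v.}\!\int d\mu(y)/(x-y)=V'(x)$ on $(a,b)$. Therefore

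$$\mu\otimes\mu(D\psi)=\mu(V'\psi).\tag{4}$$

Set $\nu=L-N\mu$ and

$$\Xi\psi=\tfrac12V'\psi-\int D\psi(\cdot,y)\,d\mu(y),\qquad A_\psi=\tfrac\beta2\,\nu^{\otimes2}(D\psi)+\big(1-\tfrac\beta2\big)\nu(\psi').$$

For compactly supported $\psi\in C^1$, let $\nabla_\psi=\sum_i\psi(\lambda_i)\partial_{\lambda_i}$. Integrate by parts, substitute $L=N\mu+\nu$, and use (4). For any bounded $C^1$ observable $O$ with bounded gradient, this gives the loop equation

$$\beta N\langle\nu(\Xi\psi)\,O\rangle=\langle\nabla_\psi O\rangle+\Big\langle\Big(N\big(1-\tfrac\beta2\big)\mu(\psi')+A_\psi\Big)O\Big\rangle .\tag{5}$$

To invert $\Xi$, choose a compact interval $I$ around $[a,b]$ on which $M=HV'$ is positive and the test functions are $C^s$. Let $\chi$ be a smooth cutoff, supported inside $I$ and equal to one on a neighbourhood $I_0$ of $[a,b]$. Then

$$\psi_f=\frac2\beta\,\frac{\chi\,Hf}{M}\qquad\text{satisfies}\qquad\beta\,\Xi\psi_f=f-\sigma(f)\quad\text{on }I_0 .\tag{6}$$

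To see this, put $\psi=Hf/M$. The product rule for $D$ gives $2\Xi\psi=\psi(V'+KM)-KHf$, which equals $f-\sigma(f)$ by (2).

We use the following a priori estimate [15, Theorem 2.4]. Let $V\in C^4$ be regular and $\beta,\xi>0$. Order the eigenvalues, and let $\bar\lambda_k$ be the $k/N$-quantile of $\mu$. Then for some $c>0$, all large $N$ and all $k$,

$$\mathrm{Prob}\Big(|\lambda_k-\bar\lambda_k|>N^{-2/3+\xi}\min(k,N+1-k)^{-1/3}\Big)\le e^{-N^c}.$$

The density vanishes like a square root at the edges. Hence, for every $\xi>0$, outside an event of probability $O(N^{-\infty})$,

$$\max_i\operatorname{dist}(\lambda_i,[a,b])\le N^{-2/3+\xi},\qquad\sup_x|\nu((-\infty,x])|\le N^\xi .\tag{7}$$

## 3 Large $N$ limit

Assume the hypotheses of Theorem 1. By multilinearity we may take the $f_j$ real. Deform the potential to

$$V_t=V-\frac2\beta\sum_jt_jf_j ,$$

and denote expectations by $\langle\cdot\rangle_t$ and covariances by $\langle\cdot\,;\cdot\rangle_t$.

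Define $a_t,b_t$ by the first two equations of (3) for $V_t$. From (1), $\partial_a\sigma(h)=\frac12Hh(a)$ and $\partial_b\sigma(h)=\frac12Hh(b)$. Also $H(xV')=xM$. The Jacobian of the two equations is therefore $\frac14(b-a)M(a)M(b)\ne0$, and $a_t,b_t$ are $C^{l+2}$ near $t=0$.

Define $M_t,\mu_t,\nu_t,\Xi_t$ from these edges, and write $\psi_j=\psi_{f_j}$ and $A_j=A_{\psi_j}$ for the corresponding $t$-dependent objects. The substitution $y=x_0+\rho\cos\theta$ in $H$ shows that $M_t$ and $\psi_j$ are jointly $C^{l+1}$ in $(t,x)$. Equations (4)–(6) hold for each small $t$, because they used only (3). Rigidity will be needed only at $t=0$.

Write $f(x_0+\rho\cos\theta)=\sum_k\hat f_k\cos k\theta$. On $[-1,1]$ the Chebyshev polynomials satisfy $HT_k=U_{k-1}$ and $T_k'=kU_{k-1}$. So the form

$$B(f,h):=\mu(\psi_fh')=\frac1\beta\,\sigma(q\,h'Hf)=\frac1{2\beta}\sum_{k\ge1}k\hat f_k\hat h_k\tag{8}$$

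is symmetric and depends only on the edges.

Differentiating (4) with $\psi$ fixed gives $\beta(\partial_{t_j}\mu_t)(\Xi_t\psi)=\mu_t(f_j'\psi)$. Choose $\psi=\psi_h$ with $h$ smooth, and use the symmetry of $B$. This yields

$$\partial_{t_j}\mu_t(h)=\mu_t(\psi_jh'),\tag{9}$$

which extends by continuity to $h\in C^1$.

By (6), $f_j=\beta\Xi_t\psi_j+\sigma_t(f_j)+e_j$, where $e_j$ is bounded and vanishes on $I_0$. All our observables are bounded by powers of $N$. By (7), a term containing the factor $L(e_j)$ is therefore $O(N^{-\infty})$ at $t=0$, and so are its $t$-derivatives. We write $\simeq$ for equality up to such terms.

Let $\partial'=\partial_{t_2}\cdots\partial_{t_l}|_{t=0}$. Then $G=N^{-1}\partial'\langle L(f_1)\rangle_t$, and (5) with $O=1$ gives

$$G(f_1,\dots,f_l)\simeq\partial'\mu_t(f_1)+\frac{1-\beta/2}{N}\,\partial'\mu_t(\psi_1')+\frac1{N^2}\,\partial'\langle A_1\rangle_t .\tag{10}$$

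Section 5 shows that $\partial'\langle A_1\rangle_t$ is bounded, so the first two terms are $G_0$ and $G_1/N$. For $l\ge2$, equation (9) gives

$$G_0=\partial_{t_3}\cdots\partial_{t_l}B_t(f_1,f_2)\big|_{t=0}.$$

Thus $V$ enters the leading order only through the edges and their variations.

For $z=x_0+\frac\rho2(\zeta+\zeta^{-1})$ with $|\zeta|<1$, the coefficients of $r_z$ are $2\zeta^k/R(z)$ for $k\ge1$. Summing (8) recovers the universal correlator of [1, 3, 5]:

$$B(r_z,r_w)=\frac1{\beta(z-w)^2}\left(\frac{zw-x_0(z+w)+ab}{R(z)R(w)}-1\right).$$

Since $|1-\zeta^2|\ge|\mathrm{Im}\,\zeta|$, we have $|R(z)|(1-|\zeta|^2)/|\zeta|\ge|\mathrm{Im}\,z|$. The Cauchy–Schwarz inequality in (8) then gives

$$|B(r_z,r_w)|\le\frac2{\beta\,|\mathrm{Im}\,z|\,|\mathrm{Im}\,w|}.\tag{11}$$

It remains to differentiate expectations without losing powers of $N$. For a $t$-dependent observable,

$$\partial_{t_j}\langle O\rangle_t=\langle\partial_{t_j}O\rangle_t+N\langle L(f_j);O\rangle_t .$$

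Apply (5) to the covariance. We obtain

$$\partial_{t_j}\langle O\rangle_t\simeq\langle\delta_jO\rangle_t+\langle A_j;O\rangle_t,\qquad\delta_j=\partial_{t_j}+\nabla_{\psi_j}.\tag{12}$$

The derivation $\delta_j$ acts on polynomials in $\nu_t$ by

$$\delta_j\,\nu_t^{\otimes p}(\Phi_t)=\nu_t^{\otimes p}(\mathcal T_j\Phi_t),\qquad\mathcal T_j=\partial_{t_j}+\sum_{i=1}^p\psi_j(x_i)\partial_{x_i}.\tag{13}$$

Indeed, in each variable $\nabla_{\psi_j}$ produces an integration against $L=\nu_t+N\mu_t$. By (9), the part $N\mu_t$ cancels the derivative of $-N\mu_t$.

## 4 Gaussian ensemble with a rough edge

We prove Theorem 2 by changing the Gaussian potential only outside its spectrum. Let $V_0=x^2/2$, so that $[a,b]=[-2,2]$ and $M=1$. In this section all expectations refer to $V_0$ and its deformations, with $f_j=r_{z_j}$ understood by multilinearity. At $t=0$,

$$\psi_j(2)=\frac{2}{\beta(z_j-2)R(z_j)}\ne0 .$$

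Let $w:\mathbb R\to[0,1]$ be smooth and $1$-periodic, with $w=1$ on $[-\frac18,\frac18]$ and $w=0$ on $[\frac38,\frac58]$. Let $g\ge0$ be compactly supported, zero on $(-\infty,2]$ and smooth on $(2,\infty)$, with

$$g(2+y)=y^s\,w\big(\log\log(1/y)\big)\qquad\text{for small }y>0 .$$

Then $|g^{(k)}(2+y)|\le C_ky^{s-k}$, so $g\in C^s$. The potential $V=V_0+g$ is at least $V_0$, and equals it on $[-2,2]$. It is therefore regular, with the same equilibrium measure.

Put $Y=\frac{\beta N}2L(g)\ge0$. The two correlators differ by

$$G^V-G^{V_0}=N^{-2}\,\partial_{t_1}\cdots\partial_{t_l}\log\langle e^{-Y}\rangle_t\Big|_{t=0}.\tag{14}$$

On the event (7), at most $N^\xi$ eigenvalues exceed $2$, and each does so by at most $N^{-2/3+\xi}$. Hence

$$N\,L(|g^{(k)}|)=O(\vartheta_kN^{C\xi}),\qquad\vartheta_k=N^{1-\frac23(s-k)},\qquad0\le k\le l .$$

Note that $\vartheta_{k-1}=N^{-2/3}\vartheta_k$ and $\vartheta_k\vartheta_{k'}=\vartheta_0\vartheta_{k+k'}$. Also $\vartheta_0\le N^{-2/3}$, because $s>\frac52$.

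Apply (12) $k$ times to $O=e^{-Y}-1$. One resulting term has all $k$ derivations acting on $O$. In every other term at most $k-1$ act on $O$, and the remaining factors come from the $A_j$. By (13), those factors have the form $\nu^{\otimes p}(\Phi)$ with $\Phi$ smooth. Integration by parts in each variable shows that they are $O(N^{C\xi})$ on the event (7).

Next, $k$ derivations acting on $Y$ give $\frac{\beta N}2L(g^{(k)}\prod\psi_j)$, plus terms with fewer derivatives of $g$. Each nonlinear term, whether from the exponential or from the logarithm in (14), costs a factor $\vartheta_0$. Replacing $\psi_j(\lambda_i)$ by $\psi_j(2)$ costs $N^{-2/3+\xi}$. Since $N^{-2}\vartheta_l=N^{-\gamma}$, taking $\xi$ small gives

$$G^V-G^{V_0}=-\frac\beta{2N}\prod_{j=1}^l\psi_j(2)\,\big\langle L(g^{(l)})\big\rangle+O(N^{-\gamma-1/2}).\tag{15}$$

Eigenvalues in $(2,2+N^{-0.7})$ contribute $O(N^{\xi-0.7(s-l)})=o(N^{-2(s-l)/3})$ to the expectation in (15). By (7), we need only consider eigenvalues $2+y$ with $N^{-0.7}\le y\le N^{-0.6}$.

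Take $N=\lfloor\exp(\frac32e^\omega)\rfloor$ with $\omega\to\infty$. On this window, $|\log\log(1/y)-\omega|<\frac18$.

- If $\omega\in\mathbb Z+\frac12$, then $g$ vanishes on the window. So $G^V-G^{V_0}=o(N^{-\gamma})$.
- If $\omega\in\mathbb Z$, then $g^{(l)}(2+y)=s(s-1)\cdots(s-l+1)\,y^{s-l}>0$ on the window. By [16], $N^{2/3}(\lambda_{\max}-2)$ converges in law to the Tracy–Widom$_\beta$ distribution, whose support is unbounded above. Thus $\lambda_{\max}>2+N^{-2/3}$ with probability bounded below, and $|G^V-G^{V_0}|\ge cN^{-\gamma}$.

The Gaussian correlator has an expansion to every order by Theorem 1, whose proof does not use this section. Suppose $G^V$ had the form excluded in Theorem 2. Then $G^V-G^{V_0}$ would be a polynomial in $1/N$ of degree at most $\gamma$, plus $o(N^{-\gamma})$. The first subsequence forces this polynomial to vanish, and the second then gives a contradiction. This proves Theorem 2. ∎

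## 5 Higher orders in the $1/N$-expansion

We return to the setting of Theorem 1 and expand the last term of (10).

### Counting derivatives

For $z\notin\mathbb R$ put

$$\eta(z)=\min(1,|\mathrm{Im}\,z|),\qquad\kappa(z)=\min(1,|z-a|,|z-b|)\ge\eta(z).$$

For a tuple $(z_1,\dots,z_p)$, let $\eta_*=\min_i\eta(z_i)$ and $\kappa_*=\min_i\kappa(z_i)$. We consider functions on $\mathbb R^p$ represented by complex measures $F$:

$$\Phi(x)=\int\prod_{i=1}^pr_{z_i}(x_i)\,dF(z),\qquad\|\Phi\|_{u,v}=\int\eta_*^{-u}\kappa_*^{-v}\prod_{i=1}^p\eta(z_i)^{-1}\,d|F|(z).$$

For $u,v\ge0$, let $\mathcal A_{u,v}$ be the direct sum over $p\ge0$ of the spaces on which this norm is finite. The case $p=0$ gives the constants. All operations below act on the representing measures, and constants in estimates may depend on $p$.

**Lemma 1.** *The following operations are bounded.*

(a) *Tensor product, and restriction to a diagonal $x_i=x_j$, on $\mathcal A_{u,v}$.*

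(b) *$D$ and $\partial_x$ in one variable, from $\mathcal A_{u+1,v}$ to $\mathcal A_{u,v}$.*

(c) *$H$ in one variable, from $\mathcal A_{u,v+1/2}$ to $\mathcal A_{u,v}$.*

*Proof.* For tensor products, a minimum of numbers in $(0,1]$ is at least their product.

For diagonals we must represent $r_zr_{z'}$, where we may assume $\eta:=\eta(z)\le\eta':=\eta(z')$. If $|z-z'|\ge\eta'/4$, use $r_zr_{z'}=(r_z-r_{z'})/(z'-z)$. Otherwise use

$$r_zr_{z'}=-\frac1{2\pi i}\oint_{|w-z'|=\eta'/2}\frac{r_w\,dw}{(w-z)(w-z')}.$$

In both cases the integral of $\eta(w)^{-1}$ against the new measure is at most $8/(\eta\eta')$. The quantities $\eta_*$ and $\kappa_*$ decrease by at most a factor of two. This proves (a).

For (b), $Dr_z=r_z\otimes r_z$ adds one factor $\eta(z)^{-1}\le\eta_*^{-1}$, and $\partial_x$ is the diagonal of $D$. Part (c) follows from (1) and $|R|^{-1}\le C\kappa^{-1/2}$. ∎

For $0\le k\le l$, let $\mathcal C_k$ be the intersection of all $\mathcal A_{u,v}$ with

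$$u<s-2-k,\qquad u+v<s-\tfrac32-k .\tag{16}$$

The first condition comes from the bulk, and the second from the edges. By Lemma 1, these classes increase with $k$ and are closed under products. Moreover, $D$ and $\partial_x$ map $\mathcal C_k$ to $\mathcal C_{k+1}$.

**Lemma 2.** *We have $\chi/M\in\mathcal C_0$, and $\partial_t^\alpha\psi_j|_{t=0}\in\mathcal C_{|\alpha|}$ for $|\alpha|\le l$.*

*Proof.* Let $h$ be one of $V',f_j,f_j'$ on $I$, continued to a compactly supported $C^{s-1}$ function. By [19], $h$ has a compactly supported continuous extension $\tilde h$ to $\mathbb C$, which is $C^1$ off the real axis and satisfies $|\bar\partial\tilde h|\le C\eta^{s-2}$. The Cauchy–Pompeiu formula and (1) give, on $I$,

$$h=\int r_z\,E(z)\,d^2z,\qquad H_th=\int r_z\,\frac{E(z)}{R_t(z)}\,d^2z,\qquad E=-\frac1\pi\bar\partial\tilde h .$$

We have $|\partial_t^\alpha R_t^{-1}|\le C\eta^{-1/2-|\alpha|}$ uniformly in $t$. Since $s>l+3$, we may differentiate $l$ times under the integral. At $t=0$ the resulting density is $O(\eta^{s-2}\kappa^{-1/2-|\alpha|})$. Its norm is bounded by a multiple of

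$$\int_{|z|\le C}\eta^{s-3-u}\,\kappa^{-1/2-|\alpha|-v}\,d^2z .$$

This converges when $u<s-2$ and $u+v<s-\frac32-|\alpha|$. Hence $\partial_t^\alpha H_th|_{t=0}$ agrees on $I$ with an element of $\mathcal C_{|\alpha|}$.

For $h=V'$ and $t=0$, the same integral defines an extension $\tilde M$ of $M|_I$ to complex arguments. It is the Cauchy transform of a bounded, compactly supported density. So it is continuous, lies locally in $W^{1,p}$ for all finite $p$, and satisfies $\bar\partial\tilde M=-\pi E/R$.

Choose an extension $\tilde\chi$ of $\chi$ with $|\bar\partial\tilde\chi|\le C\eta^s$, supported so close to $I$ that $\tilde M\neq0$ there. For each integer $m\ge1$,

$$|\bar\partial(\tilde\chi/\tilde M^m)|\le C\eta^{s-2}\kappa^{-1/2}.$$

The Cauchy–Pompeiu formula then gives $\chi/M^m\in\mathcal C_0$.

Finally, $\partial_t^\alpha\psi_j|_{t=0}$ is a sum of products of some $\chi/M^m$ with $t$-derivatives of $H_tV_t'$ and $H_tf_j$ of order at most $|\alpha|$. Lemma 1(a) completes the proof. ∎

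### The recursion

At $t=0$, put $\mathsf m(\Phi)=\langle\nu^{\otimes p}(\Phi)\rangle$. On the event (7), integration by parts gives $|\nu(r_z)|\le\pi N^\xi/\eta(z)$. The bound $2N/\eta(z)$ always holds. Hence

$$|\mathsf m(\Phi)|\le CN^\varepsilon\|\Phi\|_{0,0}.\tag{17}$$

For $\Phi=r_{z_1}\otimes\cdots\otimes r_{z_p}$ and $\psi=\psi_{r_{z_1}}$, define

$$\mathcal W\Phi=\big(1-\tfrac\beta2\big)\mu(\psi')\bigotimes_{i\ge2}r_{z_i}+\sum_{j\ge2}B(r_{z_1},r_{z_j})\bigotimes_{i\ne1,j}r_{z_i},$$

$$\mathcal N\Phi=\Big(\tfrac\beta2D\psi+\big(1-\tfrac\beta2\big)\psi'\Big)\otimes\bigotimes_{i\ge2}r_{z_i}+\sum_{j\ge2}(\psi\,r_{z_j}')\otimes\bigotimes_{i\ne1,j}r_{z_i}.$$

Extend both operators by integration against $F$, and let them vanish on constants. Apply (5) and (6) with $O=\prod_{i\ge2}\nu(r_{z_i})$. For $p\ge1$ this gives

$$\mathsf m(\Phi)=\mathsf m(\mathcal W\Phi)+N^{-1}\mathsf m(\mathcal N\Phi)+O\big(N^{-\infty}\|\Phi\|_{1,1/2}\big).\tag{18}$$

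The error comes from eigenvalues outside $I_0$, where the defect in (6) is $O(\eta(z_1)^{-2}\kappa(z_1)^{-1/2})$.

*The operator $\mathcal W$ loses no smoothness.* With $z=z_1$,

$$\beta\mu(\psi')=\frac1{R}\Big(\frac{z-x_0}{R}-1\Big)-\frac1R\,\sigma\Big(q\,r_z\frac{M'}M\Big).$$

The first term is $O(\kappa^{-1})$. The second is $O(\eta^{-1})$, since $|R|^{-1}$ and $\int_a^b|r_z|\,dx$ are both $O(\eta^{-1/2})$. Together with (11), this shows that $\mathcal W$ is bounded on every $\mathcal A_{u,v}$. It lowers $p$, so $\mathcal G=\sum_{k\ge0}\mathcal W^k$ is a finite sum on each element.

*The operator $\mathcal N$ loses $(1,\frac12)$.* Each of its terms applies $H$ in the first variable, multiplies by $\chi/M$, takes one derivative or divided difference, and possibly restricts to a diagonal. By Lemma 1 it is bounded as a map

$$\mathcal N:\mathcal A_{\tau,\tau/2}\to\mathcal A_{\tau-1,(\tau-1)/2},\tag{19}$$

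provided $\chi/M\in\mathcal A_{\tau,(\tau-1)/2}$. By Lemma 2 and $s>4$, this holds for $1\le\tau<\frac23(s-1)$.

Let $\Pi$ be the projection onto constants.

**Lemma 3.** *For $0\le\tau<\frac23(s-1)$ and $\Phi\in\mathcal A_{\tau,\tau/2}$,*

$$\mathsf m(\Phi)=\sum_{0\le k\le\tau}N^{-k}\,\Pi\mathcal G(\mathcal N\mathcal G)^k\Phi+O\big(N^{-\tau+\varepsilon}\|\Phi\|_{\tau,\tau/2}\big).\tag{20}$$

*Proof.* Iterating the $\mathcal W$ term in (18) gives

$$\mathsf m(\Phi)=\Pi\mathcal G\Phi+N^{-1}\mathsf m(\mathcal N\mathcal G\Phi)+O\big(N^{-\infty}\|\Phi\|_{1,1/2}\big).\tag{21}$$

By (19) we may apply this $\lfloor\tau\rfloor$ times. It therefore suffices to treat $0\le\tau<1$.

For a single product of resolvents, (17) bounds $|\mathsf m(\Phi)-\Pi\mathcal G\Phi|$ by $CN^\varepsilon\prod_i\eta(z_i)^{-1}$. Equation (21), together with (19) at $\tau=1$, gives the same bound multiplied by $(N\eta_*\kappa_*^{1/2})^{-1}$. The weighted geometric mean of the two bounds is

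$$|\mathsf m(\Phi)-\Pi\mathcal G\Phi|\le CN^\varepsilon\,(N\eta_*\kappa_*^{1/2})^{-\tau}\prod_i\eta(z_i)^{-1}.$$

Integrating against $|F|$ proves (20). ∎

The estimate is uniform in the points $z_i$. For resolvent moments, the expansion therefore remains useful down to almost the level spacing, both in the bulk and at the edges.

### Proof of Theorem 1

For $0\le k\le l$, say that a family $\Phi_t$ has *grade* $k$ if

- it is $C^{l+1-k}$ in $(t,x)$, with bounded derivatives, and
- $\partial_t^\alpha\Phi_t|_{t=0}\in\mathcal C_{k+|\alpha|}$ for all $|\alpha|\le l-k$.

A family of grade $k$ also has every larger grade up to $l$. By Lemma 2, each $\psi_j$ has grade $0$. By Lemma 1, the kernels $D\psi_j$ and $\psi_j'$ of $A_j$ have grade $1$. The same lemma shows that tensor products preserve grades and that $\mathcal T_j$ raises the grade by one.

Now apply (12) and (13) $l-1$ times to $\langle A_1\rangle_t$. Each step either applies some $\mathcal T_j$ to a kernel or introduces a new factor $A_j$. It raises the largest grade by at most one, and introduces no power of $N$. Consequently, up to $O(N^{-\infty})$, the quantity $\partial'\langle A_1\rangle_t$ is a fixed polynomial in finitely many moments $\mathsf m(\Phi)$, with $N$-independent kernels $\Phi\in\mathcal C_l$.

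By (16), $\mathcal C_l\subset\mathcal A_{\tau,\tau/2}$ whenever

$$\tau<s-l-2\qquad\text{and}\qquad\tau<\tfrac23(s-l)-1=\gamma-2 .$$

Since $s>l+3$, the second inequality implies the first. It also implies $\tau<\frac23(s-1)$.

Lemma 3 thus expands each moment, and hence $\partial'\langle A_1\rangle_t$, in powers of $1/N$ with remainder $O(N^{-\tau+\varepsilon})$. Insert this into (10) and take $\tau$ sufficiently close to $\gamma-2$. Theorem 1 follows. ∎

Equations (10), (12), (13) and (20) compute every $G_n$ with $n<\gamma$ in finitely many steps. Asymptotic coefficients are unique, so for analytic potentials these are the coefficients of [9].

## 6 Summary

For every $\beta>0$, we have expanded the wide $l$-level correlator of a regular $C^s$ potential, $s>l+3$, with remainder $O(N^{-1-2(s-l)/3+\varepsilon})$. The leading term keeps its universal form. Each further level costs one derivative of the potential, and each further order costs three halves.

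A perturbation of the Gaussian potential supported outside the spectrum shows that these costs cannot be reduced. This gives the exact threshold $s>l+\frac32(n-1)$ for all $n\ge3$. For $n\le2$ the condition $s>l+3$ is sufficient, but we have not determined the optimal one.
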